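# Network Error Correction with Cycles: Capacity and Non-integrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the single-error correction capacity of every unit-capacity network, with directed cycles allowed. If the min-cut is $C\ge 3$, the capacity is $C-2$ when some minimum cut contains two edges from which its other edges cannot be reached, and it is $C-1$ otherwise. In particular, it can be computed in polynomial time. More generally, for every adversary that controls at most $z$ edges, we characterize the networks whose capacity equals the Singleton bound $C-2z$, and we show that all other networks with $C>2z$ have capacity at least $C-2z+1$. When any $z$ edges may be attacked, the gain requires nonlinear codes, and recognizing the first case is NP-complete if $z$ is part of the input. Finally, we give a four-node unit-capacity network whose capacity against two errors is $5/2$.

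## I. Introduction

Suppose a source sends a message to a terminal across a network of noiseless channels, some of which are controlled by an omniscient adversary. The basic theorem on this problem is due to Yeung and Cai [1]. It makes three assumptions: all channels have unit capacity, any $z$ of them may be attacked, and the network is acyclic. The capacity is then the network Singleton bound $C-2z$, where $C>2z$ is the min-cut. Linear codes attain it, and efficient constructions are given in [2], [3].

The first two assumptions have received much attention. Without either of them, linear codes can be insufficient [4]–[6]. Huang, Langberg and Kliewer [7] show that if only some edges are vulnerable, then deciding whether rate $C$ is feasible against one error is as hard as multiple-unicast network coding.

Less is known about the third assumption, although a network with any two-way link violates it. Kim, Ho, Effros and Avestimehr [4] solve the two-node network with feedback links, where the capacity can exceed $C-2z$. They also give cut-set bounds that account for feedback and treat families of zig-zag networks. Low-capacity feedback across a cut is studied further in [8]. To our knowledge, the capacity of a general unit-capacity network with cycles was not known even for $z=1$.

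In this paper we determine it. The generalized Singleton bound of [4, Lemma 4] applies to $2z$ edges of a cut that have no other edge of the cut downstream. An acyclic network always has such edges, while a cyclic network may not. We prove that this is the only obstruction: unless some minimum cut has this form, the capacity is at least $C-2z+1$. This holds for every $z$ and every collection of attack sets of size at most $z$. When any single edge may be attacked, $C-1$ is also an upper bound, so the capacity is known exactly. In the model of [7], the result shows that the question one unit below the min-cut, whether rate $C-1$ can be approached, is decidable in polynomial time.

The difficulty is that the terminal may have no outgoing edges, and no node on a cycle need receive enough to decode. We use a generic convolutional network code [9] over the integers and restrict its inputs to have fixed inner products. This restriction comes from Behrend's sphere construction [10]. Closely related ideas underlie the polytope codes of Kosut, Tong and Tse [5] and the equality tests of [11]. Answering an alarm at negligible rate is in the spirit of the feedback schemes of [4]. What is new is a single local test that works in every topology, together with a proof that any attack which survives the test exhibits a cut of the above form.

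For $z\ge2$ we do not determine the capacity between $C-2z+1$ and $C-z$. We do show that it behaves differently there: already for $z=2$ it need not be an integer.

## II. Models

### A. Network Error Correction with Cycles

An instance $\mathcal I_c=(\mathcal G,s,t,\mathcal A)$ consists of a finite directed graph $\mathcal G=(\mathcal V,\mathcal E)$, a source $s$, a terminal $t\ne s$, and a nonempty collection $\mathcal A$ of edge sets, each of size at most $z$, where $z\ge1$. Cycles and parallel edges are allowed. The instance is *uniform* if $\mathcal A$ contains every set of at most $z$ edges.

A code of length $n$ runs for $n$ time slots. In each slot, every edge carries one bit. This bit is a deterministic function of the bits its tail received in earlier slots, and of the message if the tail is $s$. The adversary knows the code and the message. It chooses one set $A\in\mathcal A$ and may alter any bits on the edges of $A$. We call the resulting run an *execution*.

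A code is *correct* if executions with different messages never deliver the same bits to $t$. Its rate is $\frac1n\log_2|\mathcal M|$, where $\mathcal M$ is the message set. The *capacity* is the supremum of the rates of correct codes. Allowing a vanishing fraction of messages to be attackable, as in [7], gives the same capacity, since those messages can be discarded.

### B. Singleton Cuts

Paths are directed and may have length zero. A *trail* may repeat nodes but not edges. A *cut* is a set of edges that meets every path from $s$ to $t$, and $C$ is the smallest size of a cut. By Menger's theorem there are $C$ edge-disjoint paths from $s$ to $t$. Each of them contains exactly one edge of any minimum cut.

A *Singleton cut* is a minimum cut $A\cup A'\cup F$ such that

1. $A,A'\in\mathcal A$, $|A|=|A'|=z$ and $|F|=C-2z$, and
2. no path leads from the head of an edge of $A\cup A'$ to the tail of an edge of $F$.

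A uniform acyclic instance with $C>2z$ has a Singleton cut. Take any minimum cut, and let $A\cup A'$ be its last $2z$ edges in a topological order of their tails.

## III. Tightness of the Singleton Bound

Our main result is the following dichotomy.

**Theorem 1.** *Let $\mathcal I_c$ be an instance with $C>2z$. If it has a Singleton cut, its capacity is $C-2z$. Otherwise its capacity is at least $C-2z+1$.*

The upper bound is the argument of [1] and [4], carried out slot by slot so that cycles are allowed.

*Proof (upper bound in Theorem 1).* Let $A\cup A'\cup F$ be a Singleton cut, and consider a code with more than $2^{n(C-2z)}$ messages. Two messages $m\ne m'$ put the same bits on $F$ when there are no errors.

Define two executions together, one slot at a time. The first has message $m$, and each edge of $A$ delivers the bit that its tail sends in the second. The second has message $m'$, and each edge of $A'$ delivers the bit that its tail sends in the first.

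These errors cannot reach the tails of $F$. Hence every edge of the cut delivers the same bits in both executions. By induction on the slots, so does every edge entering a node that the cut separates from $s$. This includes $t$, so the code is not correct. ∎

The rest of the proof is a code construction. Let $R$ be $C-2z$ or $C-2z+1$. We build codes of rate approaching $R$, and show that they can fail only if $R=C-2z+1$ and a Singleton cut exists.

We start with a linear code. Let $\mathcal O=\mathbb Q[[D]]$ be the ring of power series in a delay variable $D$. The *order* of a series is its lowest exponent. Choose an integer $\kappa_{f,e}$ whenever the head of $f$ is the tail of $e$. Choose integers $\pi_{i,e}$, $1\le i\le R$, for each edge $e$ leaving $s$. All other coefficients are zero. An input $x\in\mathcal O^R$ and an error $r\in\mathcal O^{\mathcal E}$ determine the received series through

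$$y_e=\sum_{i}\pi_{i,e}\,x_i+D\sum_f\kappa_{f,e}\,y_f+r_e .\tag{1}$$

It is convenient to give $s$ an additional $R$ *virtual* incoming edges, which carry $x_1,\dots,x_R$ and are never attacked. Write the unique solution of (1), including the virtual edges, as $y=Hx+Pr$. For a node $v$, let $y_v$ denote the restriction of $y$ to the edges entering $v$. If $e\in\mathcal E$ has tail $v$, then (1) reads

$$y_e=\lambda_e(y_v)+r_e\tag{2}$$

for a linear form $\lambda_e$.

For $A,A'\in\mathcal A$, let $K(A,A')$ be the module of triples $(\mu,\eta,\eta')\in\mathcal O^R\times\mathcal O^A\times\mathcal O^{A'}$ such that $d_t=0$, where

$$h=H\mu,\qquad p=P\eta,\qquad q=P\eta',\qquad d=h+q-p .$$

Here $h$ is the effect of changing the input by $\mu$, and $p$ and $q$ are the effects of the two errors. Thus $d$ is the difference between two executions, and $d_t=0$ says that the terminal does not see it. Call the pair $(A,A')$ *critical* if some element of $K(A,A')$ has $\mu\neq0$.

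**Lemma 1.** *The coefficients can be chosen so that every critical pair has the following properties.*

*(a) $R=C-2z+1$, the sets $A,A'$ are disjoint and have size $z$, and $K(A,A')$ is generated by one element. Let $h,p,q,d$ refer to this generator.*

*(b) There is a set $F\subseteq\mathcal E$ of at most $R-1$ edges such that $h_e\ne0$ for every $e\in\mathcal E\setminus F$ whose tail is reachable from $s$ in $\mathcal G-F$.*

*(c) If $A\cup A'$ lies in a minimum cut, then $p_a\ne0$ for all $a\in A$, and $q_a\neq0$ for all $a\in A'$.*

*Proof.* First regard $\kappa$ and $\pi$ as indeterminates. The entries of $H$ and $P$ are then power series whose coefficients are integer polynomials in them. We use only the ranks of finitely many matrices formed from these entries. Choose integer values at which none of their nonzero minors vanishes, so that all these ranks are preserved.

A minor is nonzero if it is nonzero under one substitution. Our substitutions *route* along edge-disjoint trails: $\kappa_{f,e}=1$ if $e$ follows $f$ on a trail, and $\kappa_{f,e}=0$ otherwise.

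(a) Restrict $P$ to the rows of edges entering $t$. Let $\Lambda$ consist of its columns for the edges leaving $s$, and let $Q$ consist of its columns for $A\cup A'$. Routing along $C$ edge-disjoint paths shows that $\operatorname{rank}\Lambda\ge C$. Neither matrix depends on $\pi$, and the $R$ columns of $H_t$ are generic combinations of the columns of $\Lambda$. With $\rho=\operatorname{rank}Q\le2z$, it follows that

$$\operatorname{rank}\,[\,H_t\mid Q\,]\ \ge\ \min\{R+\rho,\ C\}.$$

If $R+\rho\le C$, then $d_t=0$ forces $\mu=0$. So a critical pair has $\rho=2z$ and $R=C-2z+1$. In particular, $A$ and $A'$ are disjoint and have size $z$. Now $K(A,A')$ is the nonzero kernel of a matrix with $C+1$ columns and rank at least $C$. Since $\mathcal O$ is a principal ideal domain, it has a single generator, and this generator has $\mu\ne0$.

(b) Let $Z=\{e\in\mathcal E:h_e=0\}$. Suppose there are $R$ edge-disjoint trails from $s$ whose last edges lie in $Z$. Routing $x_i$ along the $i$-th trail shows that the rows of $H$ for these last edges are independent. This contradicts $\mu\ne0$. By Menger's theorem, some set $F$ of at most $R-1$ edges therefore meets every trail from $s$ whose last edge lies in $Z$. This set has the required property.

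(c) Fix $a\in A$. We show that the equations $d_t=0$ and $p_a=0$ together have rank $C+1$. Route along $C$ edge-disjoint paths from $s$ to $t$, sending $\sum_i k^{i-1}x_i$ on the $k$-th path. Each edge of $A\cup A'$ lies on its own path, so $p_a=\eta_a$.

Suppose $d_t=0$ and $p_a=0$. Then $\sum_ik^{i-1}\mu_i=0$ for the path through $a$ and for the $C-2z$ paths that avoid $A\cup A'$. These are $R$ distinct values of $k$, so $\mu=0$. It follows that $\eta=0$ and $\eta'=0$. The claim for $q$ is symmetric. ∎

Fix these coefficients and a generator for each critical pair. Over $\mathcal O$, every matrix has a Smith normal form whose nonzero diagonal entries are powers of $D$. Choose an integer $c_0\ge0$ that bounds these exponents for all the matrices defining the modules $K(A,A')$. We also require $c_0$ to bound, for every critical pair and all real or virtual edges $e,f$, the order of each nonzero series among

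$$h_e,\qquad d_e,\qquad p_e(p_f-h_f)+p_f(p_e-h_e),\qquad q_e(q_f+h_f)+q_f(q_e+h_e).\tag{3}$$

Put $c=3c_0+1$.

The full code has integer parameters $T,M,N$. Consider inputs $x=(x_1,\dots,x_R)$ in which each $x_i$ is a polynomial in $D$ of degree less than $T$, with coefficients in $\{1,\dots,M\}^M$. Classify these inputs by the inner products among their $RT$ coefficient vectors, and let $\mathcal X$ be a largest class. Each inner product lies in $\{1,\dots,M^3\}$, so

$$\log_2|\mathcal X|\ \ge\ (RTM-3R^2T^2)\log_2M .\tag{4}$$

The message set is $\mathcal X^N$. Communication has three stages.

*Stage 1: data.* The $N$ inputs are sent in $N$ separate blocks. A block applies (1) to each of the $M$ coordinates and has $T+3c$ rounds, numbered from zero. In round $j$, edge $e$ carries the coefficient of $D^j$. Node $v$'s *view* of the block is the list of vectors it receives. The view of $s$ also includes $x$.

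To see that the symbols fit on the edges, let $\Gamma\ge1$ bound $\sum_i|\pi_{i,e}|+\sum_f|\kappa_{f,e}|$ for all $e$. The alphabet of round $j$ consists of the integer vectors with entries at most $\Gamma^{j+1}M$ in absolute value. A received bit string that encodes no such vector is read as zero. By induction, every transmitted vector then belongs to the alphabet, even under attack. For fixed $T$, a round takes $M\log_2M+O(M)$ slots.

*Stage 2: alarms.* In each block, a node computes all inner products among the vectors in its view from rounds $j<T+c$. Without errors, these vectors are fixed linear combinations of the coefficients of $x$. Their inner products are therefore the same for all $x\in\mathcal X$. The node *passes the test* if it obtains these values.

Each node sends the index of the first block in which it failed the test, or zero if there is none. It sends this index along every simple path starting at itself, including the path of length zero. Each path has its own slots, and relays forward without change.

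*Stage 3: reports.* Each node lists the indices it received in Stage 2, together with its own view of each block so named. It sends this report along every simple path from itself to $t$, again in separate slots.

For fixed $T$ and $M$, the last two stages take $O(\log N)$ slots. Letting $N\to\infty$ and then $M\to\infty$, (4) shows that the rate approaches at least $RT/(T+3c)$. This tends to $R$ as $T\to\infty$.

The next lemma describes how this code could fail. It says that a node whose report would reveal the message can only be reached from nodes whose views look error-free.

**Lemma 2.** *Suppose two executions with different messages, and with attacked sets $A$ and $A'$, deliver the same bits to $t$. Then $(A,A')$ is critical. Moreover, let $v$ be a node with $d_v\ne0$ that has a path to $t$ in $\mathcal G-(A\cup A')$. Then*

*(a) every node $u$ with a path to $v$ in $\mathcal G-A$ has $p_u=0$ or $p_u=h_u$;*

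*(b) every node $u$ with a path to $v$ in $\mathcal G-A'$ has $q_u=0$ or $q_u=-h_u$.*

Its proof uses two facts about a single block of these executions. Let $x,x'$ be the inputs in that block, and let $r,r'$ be the errors.

**Lemma 3.** *If $(A,A')$ is not critical, then $x=x'$. If it is critical, there is a vector $\delta\in\mathcal O^M$ such that*

$$x'-x\equiv\mu\delta,\qquad r\equiv\eta\delta,\qquad r'\equiv\eta'\delta\pmod{D^{T+2c}}.\tag{5}$$

*In this case $\delta\equiv0\pmod{D^{T+c}}$ if $x=x'$, and $\delta$ has order less than $T$ if $x\ne x'$.*

*Proof.* Let $L$ be the matrix defining $K(A,A')$, and let $w$ be one of the $M$ coordinates of $(x'-x,r,r')$. The terminal has the same view in both executions, so $Lw\equiv0\pmod{D^{T+3c}}$.

Change bases to put $L$ in Smith normal form. The entries of $w$ that correspond to nonzero diagonal entries are divisible by $D^{T+3c-c_0}$. Replacing them by zero gives an element of $K(A,A')$ congruent to $w$ modulo $D^{T+2c}$. Since $x'-x$ has degree less than $T$, this proves the first claim. With Lemma 1(a), it also proves (5).

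Some $\mu_i$ is nonzero. It is the entry of $h$ on a virtual edge, so its order is at most $c_0$. Both statements about $\delta$ now follow from the first congruence in (5). ∎

The second fact rests on the observation that a line meets a sphere in at most two points.

**Lemma 4.** *Suppose $x\ne x'$. If node $u$ passes the test in the first execution, then $p_u=0$ or $p_u=h_u$. If it passes in the second, then $q_u=0$ or $q_u=-h_u$.*

*Proof.* Let $\tau<T$ be the order of $\delta$. For a series $w=\sum_jw_jD^j$ with vector coefficients, put

$$w^+=\sum_{j\ge\tau}w_jD^{j-\tau}.$$

Extend the inner product $\mathcal O$-bilinearly. Modulo $D^c$, the series $\langle w^+,\tilde w^+\rangle$ is determined by inner products of coefficients with indices less than $T+c$.

The series $\nu=\langle\delta^+,\delta^+\rangle$ is invertible, because its constant term is the squared length of a nonzero rational vector. Let $y=Hx$, and for each real or virtual edge define

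$$g_e=h_e+2\langle y_e^+,\delta^+\rangle/\nu .$$

By (5), the error-free run on $x'$ gives $y+h\delta$ modulo $D^{T+2c}$. Both $x$ and $x'$ lie in $\mathcal X$. So for all $e,f$,

$$0\equiv\langle y_e^++h_e\delta^+,\ y_f^++h_f\delta^+\rangle-\langle y_e^+,y_f^+\rangle=\tfrac\nu2\,(h_eg_f+h_fg_e)\pmod{D^c}.$$

Fix $e$ with $h_e\ne0$. Taking $f=e$ shows that $D^{c-c_0}$ divides $g_e$. Taking arbitrary $f$ then shows that $D^{c-2c_0}=D^{c_0+1}$ divides every $g_f$.

The first execution gives $y+p\delta$ modulo $D^{T+2c}$. If $u$ passes the test, the same expansion for edges $e,f$ entering $u$ yields

$$p_e(g_f+p_f-h_f)+p_f(g_e+p_e-h_e)\equiv0\pmod{D^c}.$$

Hence $D^{c_0+1}$ divides $p_e(p_f-h_f)+p_f(p_e-h_e)$. By the choice of $c_0$ in (3), this series is zero. Thus the linear forms with coefficient vectors $p_u$ and $p_u-h_u$ have product zero, and one of them must vanish.

For the second execution, repeat the argument with $x'$, $-h$ and $q$ in place of $x$, $h$ and $p$. ∎

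*Proof (of Lemma 2).* Let $b$ be the first block in which the inputs differ. By Lemma 3, the pair is critical, and in earlier blocks neither execution has an error in rounds $j<T+c$. So all tests before block $b$ are passed.

Suppose $u$ violates (a). By Lemma 4, it fails the test in block $b$ of the first execution, and therefore announces $b$. This index reaches $v$ along a path that avoids $A$. So in the first execution, the report of $v$ contains $b$ and its view of block $b$.

Some path from $v$ to $t$ avoids $A\cup A'$, so it delivers $v$'s report unchanged in both executions. The two reports are therefore equal, and $v$ has the same view of block $b$ in both. By (5),

$$d_v\,\delta\equiv0\pmod{D^{T+2c}}.$$

But $\delta$ has order less than $T$, and $d_v$ has a nonzero entry of order at most $c_0$. This is a contradiction. Part (b) is symmetric. ∎

We can now extract a cut from any successful attack.

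*Proof (lower bounds in Theorem 1).* Suppose the code is not correct. By Lemma 2, there is a critical pair $(A,A')$ satisfying Lemma 2(a) and (b). By Lemma 1(a), $R=C-2z+1$. In particular, the code with $R=C-2z$ is always correct. Let $F$ be the set from Lemma 1(b). We show that $A\cup A'\cup F$ is a Singleton cut.

*Step 1.* Consider a path from $s$ that avoids $A\cup A'\cup F$, and whose last node has a path to $t$ in $\mathcal G-(A\cup A')$. We claim that every node $v$ on it satisfies

$$p_v=q_v=0\qquad\text{and}\qquad d_v=h_v\ne0.\tag{6}$$

Suppose $v$ has an incoming edge $f$ with $p_f=q_f=0$ and $h_f\ne0$. For $v=s$, a virtual edge has this property. Then $d_v\ne0$, so Lemma 2 applies with $u=v$. The edge $f$ rules out $p_v=h_v$ and $q_v=-h_v$, which gives (6).

The next edge $e$ of the path has $p_e=q_e=0$ by (2), and $h_e\ne0$ by Lemma 1(b). The claim follows by induction along the path.

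*Step 2.* Since $d_t=0$, no path as in Step 1 ends at $t$. So $A\cup A'\cup F$ is a cut. It has at most $2z+R-1=C$ edges. It is therefore a minimum cut, and $|F|=C-2z$.

*Step 3.* Suppose some path leads from the head of an edge $a\in A$ to the tail $v$ of an edge $f\in F$. Take a shortest such path $W$, over all choices of $a$ and $f$. Then $W$ contains no edge of $A\cup F$.

Fix $C$ edge-disjoint paths from $s$ to $t$. The one through $f$ contains no other edge of the cut, so Step 1 shows that $v$ satisfies (6). It also gives $v$ a path to $t$ that avoids $A\cup A'$. By Lemma 2(a), every node $u$ of $W$ has $p_u=0$ or $p_u=h_u$.

The path through $a$ avoids $F$. So the head of $a$ is reachable from $s$ in $\mathcal G-F$, and Lemma 1(b) gives $h_e\ne0$ for every edge $e$ of $W$.

Now move backwards along $W$, starting from $p_v=0$. Let $e=(u,u')$ be an edge of $W$ with $p_{u'}=0$, so that $p_e=0$. If $p_u=h_u$, then (2) gives $p_e=h_e\ne0$, which is impossible. Hence $p_u=0$. At the first node of $W$ we obtain $p_a=0$, contradicting Lemma 1(c).

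The same argument with $q$ excludes paths from $A'$ to $F$. So $A\cup A'\cup F$ is a Singleton cut. ∎

For a single error, the two cases of Theorem 1 give the capacity exactly.

**Corollary 1.** *A uniform instance with $z=1$ has capacity zero if $C\le2$. If $C\ge3$, its capacity is $C-2$ when some minimum cut contains two edges from which no other edge of the cut can be reached, and $C-1$ otherwise. The capacity can be found with $O(|\mathcal E|^2)$ maximum flow computations.*

*Proof.* If $C\le2$, split a minimum cut into two sets of size at most one, and apply the upper bound argument with $F=\emptyset$.

In general, the adversary may overwrite one edge of a minimum cut with zeros. The bits received by $t$ are then determined by the other $C-1$ edges, so the capacity is at most $C-1$. The formula now follows from Theorem 1.

To test a pair of edges, find the nodes reachable from their heads, and give infinite capacity to all edges leaving those nodes. Delete the pair. It belongs to a Singleton cut exactly when the remaining maximum flow is at most $C-2$. ∎

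The same test finds Singleton cuts in polynomial time for every fixed $z$ and every $\mathcal A$.

Nonlinear codes are essential for the gain. Consider a linear code for a uniform instance, with rate above $C-2z$, and overwrite $2z$ edges of a minimum cut with zeros. Some nonzero message $m$ then puts zeros on the other edges of the cut as well, so $t$ receives only zeros. Split the error as $r+r'$, with each part supported on $z$ edges. By linearity, $m$ with error $r$ cannot be distinguished from the zero message with error $-r'$.

When $z$ is part of the input, Theorem 1 shows that cycles alone make the uniform problem hard.

**Corollary 2.** *Given a uniform instance and $z$, with $C>2z$, it is NP-complete to decide whether the capacity is $C-2z$. It is NP-hard to approximate the capacity with additive error less than $1/2$.*

*Proof.* A Singleton cut is a certificate. For hardness we reduce from the clique problem [12]. Let $(U,Y)$ be an undirected graph, and let $k<|U|$ satisfy $\binom k2\le|Y|$. Give each vertex $i\in U$ weight $w_i=2(|Y|+1)$, and each edge $i\in Y$ weight $w_i=2$.

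For each $i\in U\cup Y$, create nodes $a_i,b_i$, with $w_i+1$ edges from $s$ to $a_i$, $w_i$ edges from $a_i$ to $b_i$, and $w_i+1$ edges from $b_i$ to $t$. Add an edge from $b_i$ to $a_i$. Also add an edge from $b_i$ to $a_j$ whenever $j$ is an endpoint of $i\in Y$. Put $z=k(|Y|+1)+\binom k2$.

The unique minimum cut consists of all the bundles from $a_i$ to $b_i$, and its size exceeds $2z$. A subset of this cut reaches no other cut edge exactly when it is a union of whole bundles and contains, with each $i\in Y$, both endpoints of $i$. Such a subset has $2z$ edges exactly when it consists of $k$ vertices and $\binom k2$ edges of $(U,Y)$. So a Singleton cut exists if and only if $(U,Y)$ has a clique of size $k$. Theorem 1 gives both claims. ∎

## IV. Non-integrality of Network Error Correction Capacity

The capacity of a uniform instance is an integer if the network is acyclic, and by Corollary 1 it is an integer if $z=1$. One might expect a formula that counts cut edges to hold in general. The following example shows that there is none.

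The network has four nodes $s,u,v,t$. Five *forward* edges leave $s$: the edges $a_1,a_2$ go to $v$, the edges $e_1,e_2$ go to $u$, and $e_3$ goes to $t$. A single edge $f$ goes from $u$ to $s$. There are also three bundles of ten parallel edges each, from $v$ to $s$, from $v$ to $t$, and from $u$ to $t$. Thus $C=5$.

**Theorem 2.** *The uniform instance on this network with $z=2$ has capacity $5/2$.*

*Proof.* We first prove the upper bound. Take a correct code of length $n$. Suppose the message is $m$, the edge $f$ delivers the sequence $\varphi$, and the edges between $s$ and $v$ are not attacked. Then everything sent by $s$ and $v$ is a function of $(m,\varphi)$. Let $\alpha(m,\varphi)$ denote the $2n$ bits sent on $a_1,a_2$. They determine all transmissions of $v$.

For messages $m_1,m_2$, consider a fictitious run with two copies of the pair $(s,v)$, holding $m_1$ and $m_2$ respectively. Node $u$ receives $e_1$ from the first copy and $e_2$ from the second. Its output on $f$ is delivered to both copies. Let $\mathcal M_i(\varphi)$ be the set of values of $m_i$ over all pairs for which this output is $\varphi$.

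We claim that $\alpha(\cdot,\varphi)$ is injective on $\mathcal M_2(\varphi)$. Suppose $(m_1,m_2)$ produces $\varphi$, and $\alpha(m,\varphi)=\alpha(m_2,\varphi)$ for some $m\ne m_2$. Consider two executions.

- The message is $m$, and the adversary delivers the bits of the fictitious run on $e_1$ and $e_2$. Then $f$ carries $\varphi$.
- The message is $m_2$. The adversary delivers the bits of the fictitious run on $e_1$, and the bits of the first execution on $e_3$. By induction on the slots, $e_2$ and $f$ carry the same bits as in the fictitious run.

Nodes $u$, $v$ and $t$ receive the same bits in both executions, which is impossible for a correct code. Hence $|\mathcal M_2(\varphi)|\le2^{2n}$. By symmetry, the same bound holds for $\mathcal M_1(\varphi)$. Therefore

$$|\mathcal M|^2\le\sum_{\varphi}|\mathcal M_1(\varphi)|\,|\mathcal M_2(\varphi)|\le2^{5n},$$

and the rate is at most $5/2$.

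For the lower bound, the source sends $N$ codewords of a $[10,5]$ Reed–Solomon code over $\mathbb F_{16}$. Each forward edge carries two fixed positions of every codeword. With fivefold repetition, each bundle reliably carries two bits per slot. Using the bundles, $u$ and $v$ relay their received symbols to $t$, and $v$ also echoes its symbols to $s$. On $f$, node $u$ echoes the first position of $e_1$ and the first position of $e_2$.

For each of the six echoed positions, $s$ finds the first codeword, if any, whose echo differs from the symbol it sent. It reports the index and the true symbol to $t$, by repetition along five edge-disjoint paths. With pipelining, the code sends $20N$ bits in $8N+O(\log N)$ slots.

Call a forward edge *exposed* if some reported symbol differs from the one received on that edge. An exposed edge must have been attacked. Conversely, an error in an echoed position exposes its edge, unless that position is echoed on $f$ and $f$ is attacked.

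Suppose two executions, with attacked sets $A$ and $A'$, deliver the same bits to $t$. They have the same set $J\subseteq A\cap A'$ of exposed edges. Call a position *safe* if it is error-free throughout both executions. Five safe positions force the messages to be equal.

All positions on edges outside $A\cup A'$ are safe, and so are both positions of any $a_i\notin J$. For $i\in\{1,2\}$, the echoed position of an edge $e_i\notin J$ is safe unless $A$ or $A'$ equals $\{e_i,f\}$. There are three cases.

- If $|J|=2$, then $A=A'=J$, and six positions are safe.
- If $|J|=1$, neither attacked set equals $\{e_i,f\}$ with $e_i\notin J$. At most two of the four other forward edges lie in $A\cup A'$. The edge $e_3$ can lose two positions, and any other can lose at most one. So at least five of their eight positions are safe.
- If $J=\emptyset$, the four positions of $a_1,a_2$ are safe. An echoed position of $e_1$ or $e_2$ is also safe, unless the attacked sets are $\{e_1,f\}$ and $\{e_2,f\}$. In that case both positions of $e_3$ are safe.

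The code is therefore correct, and its rate tends to $5/2$. ∎

In this example, node $u$ cannot tell which of its two inputs is attacked, so it must divide the single feedback edge between them. Lemma 3 explains why this effect is absent up to rate $C-2z+1$. At that rate, two attacks that confuse the terminal use disjoint sets of edges, and they cannot raise a false alarm before the inputs differ.

## V. Concluding Remarks

We have characterized the unit-capacity networks whose error correction capacity equals the Singleton bound, and shown that every other network with $C>2z$ exceeds it by a full unit. This determines the capacity of all such networks against an error on any single edge. Corollary 1 extends to multicast, with capacity equal to the minimum of the capacities for the individual terminals. Lemma 1 imposes only finitely many rank conditions per terminal, so one choice of coefficients serves them all, and Stage 3 sends the reports to each.

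For uniform instances with $z\ge2$, the range between $C-2z+1$ and $C-z$ remains open. Corollary 2 and Theorem 2 show that the capacity can be hard to compute and can be fractional. We do not know whether it is always rational, or whether it is as hard as multiple-unicast network coding.
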